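# Rigorous Bounds on the Pseudospin-Wave Gap in the Double-Layer Fractional Quantum Hall System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudospin-wave gap of the double-layer quantum Hall system with interlayer tunneling is bounded rigorously at total filling $\nu\le1/2$, which includes $\nu=1/m$ for every odd $m\ge3$. For a gate-screened Coulomb interaction and any layer separation, the lowest state odd under layer exchange lies $\Delta_{\rm SAS}$ above the ground state, up to an error $O(e^{-c\sqrt m})$ that is uniform in the number of electrons. The region in which the pseudospin wave cannot soften therefore spreads to every $\Delta_{\rm SAS}>0$ as $m$ grows. No trial wavefunction is used, and no gap within the symmetric band is assumed.

---

Two closely spaced electron layers in a strong magnetic field support correlated states that a single layer does not [1,2]. When the layer index is treated as a pseudospin, the splitting $\Delta_{\rm SAS}$ between the symmetric and antisymmetric bands acts as a transverse field, while the layer separation $d$ makes the interaction anisotropic [3]. Tunneling favors a one-component state. The anisotropy opposes it and can soften the pseudospin wave.

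At $\nu=1$ this softening was located in the random-phase and single-mode approximations [4,5]. Nakajima and Aoki [6] extended the calculation to $\nu=1/m$ by shifting the Haldane pseudopotentials as flux attachment prescribes. They concluded that the interaction is weakened while the tunneling is not, so that the region with a gapped pseudospin wave grows with $m$. Their spectrum combines two uncontrolled approximations and was tested on five electrons. Other phase diagrams at these fillings compare the energies of trial liquids and crystals [7–9].

Rigorous gaps have recently been obtained for the single-layer $V_1$ model of the Laughlin state [10,11] and for Lee–Yang spin systems in a field [12]. There are also general stability theorems for Hamiltonians that are already gapped [13]. None of these applies here. The partly filled symmetric band is not known to be gapped, and at small $\nu$ it is expected to crystallize.

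One may thus ask whether the conclusion of Ref. [6] holds for the exact spectrum of an arbitrarily large system. We prove that it does for screened interactions, with a threshold that decreases as a stretched exponential in $m$. To our knowledge this is the first size-independent proof of a pseudospin gap for such a double layer at fractional filling.

The proof expands the imaginary-time evolution only for the electrons that carry the odd pseudospin parity. The remaining electrons enter through their exact ground-state energy, so that neither fermion signs nor soft density modes cause difficulty. Our diagrams are modeled on the random-cluster [14] and random-parity [15] representations of the transverse-field Ising model. The merging of cycles by transpositions is familiar from Ref. [16], and the weighted norms follow the idea of Combes and Thomas [17].

We place $N$ spin-polarized electrons on a sphere with $2S\ge1$ flux quanta [18], and set $\nu=N/(2S+1)$. Distances are geodesic and measured in units of the magnetic length $\ell$, and energies are in units of $e^2/\epsilon\ell$. The lowest-Landau-level projector $P$ has a kernel obeying $|P(x,x')|\le\pi^{-1}e^{-|x-x'|^2/4}$. Writing $\Delta=\Delta_{\rm SAS}\ge0$, we consider

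$$
H=\sum_{i<j}P_iP_j\left(V_{ij}+U_{ij}\,\sigma^z_i\sigma^z_j\right)+\Delta\sum_j a_j .\tag{1}
$$

Here $a_j=(1-\sigma_j^x)/2$ and $p_j=1-a_j$ project on the antisymmetric and symmetric bands. The intra- and interlayer potentials are $V^{11}=V+U$ and $V^{12}=V-U$.

We assume that there are a constant $A$ and a function $v(r)>0$, with $\int_0^\infty v\,r\,dr<\infty$ and $|(\ln v)'|\le A$, such that

$$
v\le V^{11},V^{12}\le A\,s\,v,\qquad |U|\le \frac{A\,s\,v}{(1+r)^{12}},\qquad s(r)=1+\frac1r .\tag{2}
$$

Neither $V$ nor $U$ has to be weak. Below, $C$ and $c$ denote positive constants that depend only on $A$ and $v$.

The main example is the Coulomb interaction for layers at heights $\pm d/2$ between metallic gates at $\pm D$. The Dirichlet Green function of the slab [19] gives

$$
V=\frac2D\sum_{l\ {\rm odd}}\cos^2\!\frac{l\pi d}{4D}\,K_0\!\Big(\frac{l\pi r}{2D}\Big),\qquad
U=\frac2D\sum_{l\ {\rm even}}\sin^2\!\frac{l\pi d}{4D}\,K_0\!\Big(\frac{l\pi r}{2D}\Big).\tag{3}
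$$

Both $V\pm U$ are positive and $O(1/r)$ at short distances. At long distances they are dominated by the $l=1$ term, while $U=O(e^{-\pi r/D})$. Hence Eq. (2) holds for every $d<2D$, with $v\propto(1+r)^{-1/2}e^{-\pi r/2D}$.

Layer exchange, $(-1)^{\sum_ja_j}$, commutes with $H$. Let $E_0$ be the ground-state energy and $E_{\rm odd}$ the lowest energy of odd parity, and put $\omega=E_{\rm odd}-E_0$. Every Fourier component of the layer-density difference is odd. If $\omega>0$, the ground states are therefore even, and $\omega$ bounds the pseudospin-wave spectrum from below at all wavenumbers.

Our result is the following. *There are constants $C_0$, $c_0$ and $C$ such that, with*

$$
\mu(\nu)=C_0\,\nu\,\tau\!\left(c_0/\sqrt\nu\right),\qquad \tau(r)=\int_r^\infty v(r')\,r'dr',\tag{4}
$$

*one has, for all $N$ and $S$ with $\nu\le1/2$ and all $\Delta\ge0$,*

$$
\boxed{\ \Delta-C\mu(\nu)\ \le\ \omega\ \le\ \Delta+\mu(\nu).\ }\tag{5}
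$$

*Below a fixed filling $\nu_0>0$ one may take $C=2$.*

We begin the derivation with three properties of the lowest Landau level. Integrals are over all positions and include the pseudospin sums.

First, in any normalized antisymmetric state the Pauli principle bounds the one- and two-particle densities by $2/\pi$ and $(2/\pi)^2$.

Second, call an operator $O$ on electrons $i,j$ *short-ranged* if its kernel is bounded by $C\exp[-c(|x_i-x_i'|^2+|x_j-x_j'|^2)]$. Call a positive function $F$ *regular* if $\ln F$ is Lipschitz in each position, with a constant independent of the system size. For instance, $P_iP_j$ is short-ranged and $v_{ij}$ is regular. Then

$$
\int F\,s_{ij}\,|O\psi|^2\le C\int F\,|\psi|^2 .\tag{6}
$$

To see this, apply the Schwarz inequality to the kernel and interchange the integrations. The Gaussian dominates the exponential variation of $F$, and $s$ is locally integrable.

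Third, let $\ln w$ have Lipschitz constant $\lambda\le1$, and define $\psi^w=w^{-1}P_iP_j(w\psi)$ for a lowest-Landau-level function $\psi$. We have $|w(x')/w(x)-1|\le\lambda e^{2b}$, where $b=|x_i-x_i'|+|x_j-x_j'|$. Thus $(\psi^w-\psi)/\lambda$ is a short-ranged operator applied to $\psi$. Let $W$ be either $V$ or $V+U\sigma^z_i\sigma^z_j$, so that $v\le W\le Asv$. Equation (6) gives

$$
{\rm Re}\int w\,\psi^\dagger P_iP_jW\psi={\rm Re}\int w\,(\psi^w)^\dagger W\psi\ \ge\ (1-C\lambda)\int w\,v_{ij}|\psi|^2 .\tag{7}
$$

We now show that $\mu$ bounds the energy needed to add an electron. Let $E(N')$ be the ground-state energy of $N'\le N$ electrons at the same flux. It is nondecreasing in $N'$ because all terms of $H$ are nonnegative.

Take a ground state $\psi$ of $N'-1$ electrons with definite parity. We shall empty a cap of radius $r$ around a point $y$ and put an electron at its center. Let $|y\rangle$ be the coherent state at $y$, and let $T$ be the projected indicator function of the cap. By rotational symmetry $T$ commutes with $|y\rangle\langle y|$, so that

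$$
B=(1-|y\rangle\langle y|)(1-T)
$$

satisfies $0\le B\le1$. Put $\chi=\prod_jB_j\,\psi$.

An average over $y$ turns a covariant one-body operator into its trace divided by $2S+1$. Since $\prod_jB_j^2\ge1-\sum_j(1-B_j^2)$, the average of $\|\chi\|^2$ is at least $1-\nu\,{\rm tr}(1-B^2)$. This trace equals $1$ for $r=0$ and is at most $2(1+r^2)$ in general. Hence the average is at least $1/2$ if $r=0$ or $4\nu(1+r^2)\le1$.

The tunneling term commutes with $B$. A pair $(j,k)$, with projected interaction $\hat W$, contributes to $\langle\chi|H-E(N'-1)|\chi\rangle$ the expectation of

$$
z\hat Wz-\tfrac12\{z^2,\hat W\},\qquad z=1-B_jB_k,
$$

in the state $\prod_{l\ne j,k}B_l\,\psi$.

Let $g(x)=\exp[-{\rm dist}(x,{\rm cap})]$. The kernel of $1-B$ is bounded by $Cg(x)e^{-|x-x'|^2/16}$, so $z$ and $z^2$ are short-ranged after division by $g_j+g_k$. By Eq. (6), the contribution of the pair is at most $C\int(g_j+g_k)v_{jk}|\psi|^2$. The factors $B_l$ have been dropped here, since they are contractions acting on other electrons. Summing over pairs and averaging over $y$ gives at most $C(1+r)^2E(N'-1)/2S$.

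The orbital $|y\rangle$ is empty in $\chi$, so an electron can be added to it in either band without changing the norm. Its interaction energy is at most twice the direct term, and hence at most $C\sum_j\int v(|x_j-y|)|\chi|^2$. Using $B^2\le1-T$, we bound the average of this quantity by

$$
C\nu\;{\rm tr}\big[(1-T)\,Pv(|\cdot-y|)P\big]\le C\nu\,\tau(r).
$$

For a suitable $y$, addition to the symmetric band therefore gives

$$
E(N')-E(N'-1)\le C\nu\left[(1+r)^2\,\frac{E(N)}{N}+\tau(r)\right].\tag{8}
$$

For small $\nu$, take $r=c_0/\sqrt\nu$ with $c_0$ so small that the norm condition holds and $C\nu(1+r)^2\le1/2$. Summing Eq. (8) over $N'$ yields $E(N)/N\le2C\nu\tau(r)$. For the remaining $\nu\le1/2$, take $r=0$. The Pauli bound then gives $E(N)\le CS\le C'N$, while $\nu\tau(c_0/\sqrt\nu)$ is bounded away from zero. In both cases the right side of Eq. (8) is at most $\mu$ for a suitable $C_0$, so that

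$$
E(N-n)\ge E_0-n\mu\qquad(0\le n\le N).\tag{9}
$$

For $N'=N$ we may choose the band of the added electron to make the total parity odd, at an extra cost of at most $\Delta$. This proves the upper bound in Eq. (5).

For the lower bound we estimate the decay of $e^{-\beta H}\varphi$ for an arbitrary odd state $\varphi$. We shall use two expansions with a common structure, which we describe first.

Label the electrons. A *marking* $\xi=(X,\pi)$ consists of a nonempty set $X$ of $n$ labels and a permutation $\pi$ of $X$. Each expansion writes $e^{-\beta H}\varphi$ as a sum of some of the components of a family $\Psi=(\Psi_\xi)$ obeying $\partial_\beta\Psi=-\mathcal H\Psi$. The generator $\mathcal H$ consists of *moves* $\xi\to\xi'$ and of the diagonal part

$$
\mathcal D_\xi=H_{\rm unmarked}+\sum_{j\in X}(\Delta a_j+\kappa p_j)+\sum_{\{i,j\}\cap X\ne\emptyset}P_iP_jW_{ij}.\tag{10}
$$

Here $H_{\rm unmarked}$ is Eq. (1) for the other $N-n$ electrons, $\kappa\ge0$ is a parameter, and each $W_{ij}$ has one of the two forms in Eq. (7).

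The rules and initial data will treat all labels alike. A relabeling therefore maps $\Psi_\xi$, with the fermionic sign, to the component of the relabeled marking. In particular, $\Psi_\xi$ is antisymmetric in the unmarked electrons.

Given weights $w_\xi>0$ that depend only on the marked positions, we write

$$
\langle f\rangle=\sum_\xi\int f\,w_\xi|\Psi_\xi|^2 ,
$$

and let $(\cdot,\cdot)_w$ be the corresponding inner product. It suffices to prove

$$
{\rm Re}\,(\Psi,\mathcal H\Psi)_w\ge(E_0+\gamma)\langle1\rangle .\tag{11}
$$

Indeed, all norms on a finite-dimensional space are equivalent, so Eq. (11) implies $\|e^{-\beta H}\varphi\|\le{\rm const}\times e^{-\beta(E_0+\gamma)}$. The constant depends on the system size but not on $\beta$. Hence $\omega\ge\gamma$.

The weights are built from

$$
\rho_{ij}=(1+\alpha|x_i-x_j|)^3,\qquad L(\pi)=\prod_{i\in X}\rho_{i\,\pi(i)},
$$

and from the minimum $L_X$ of $L$ over the single cycles on $X$. Up to a constant factor that depends on $\xi$, we take

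$$
w_\xi\propto L(\pi)^3/L_X .
$$

Then $\ln w_\xi$ has Lipschitz constant at most $24\alpha$ in each position, however large $X$ is. We fix $\alpha\le1/24$ so that the factor in Eq. (7) is at least $1/2$.

The triangle inequality gives $\rho_{ik}\le\rho_{ij}\rho_{jk}$ and $\rho_{ik}\le8\max(\rho_{ij},\rho_{jk})$. For $j\notin X$, put $\rho^X_j=\min_{k\in X}\rho_{kj}$. Deleting $j$ from an optimal cycle, or inserting it next to its nearest neighbor, shows that

$$
\rho_j^X/8\ \le\ L_{X\cup j}/L_X\ \le\ (\rho_j^X)^2 .\tag{12}
$$

Let $I$ be the sum of $v_{ij}$ over all pairs with at least one marked member. We apply Eq. (9) at fixed marked positions, and Eq. (7) to the last sum in Eq. (10). This gives

$$
{\rm Re}\,(\Psi,\mathcal D\Psi)_w\ge\Big\langle E_0-n\mu+\sum_{j\in X}(\Delta a_j+\kappa p_j)+\frac I2\Big\rangle .\tag{13}
$$

For a move, put $q=w_{\xi'}/w_\xi$. Suppose that the move is generated by $U_{ij}$ and that $|U_{ij}|\sqrt q\le s_{ij}\sqrt{ff'}$, with $f$ and $f'$ regular. Transfer the projectors to $\Psi_{\xi'}$ as in Eq. (7), and use Eq. (6). The contribution of the move to the left side of Eq. (11) is then bounded in modulus by

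$$
C\int\left(f\,w_\xi|\Psi_\xi|^2+f'\,w_{\xi'}|\Psi_{\xi'}|^2\right).\tag{14}
$$

We say that $f$ is charged to the source and $f'$ to the target.

The first expansion covers small fillings. Add and subtract $\kappa\sum_jp_j$ in $H$. Expand $e^{-\beta H}$ in a Dyson series in the subtracted term and in the $U$ terms, and draw a time line for each label. A factor $\kappa p_j$ *cuts* line $j$, and a $U_{ij}$ vertex joins lines $i$ and $j$.

Regard all lines as joined at $t=0$, and mark every segment connected to $t=0$ in the complete diagram. At time $t$, let $X$ be the set of labels whose current segment is marked. These labels fall into classes that are connected through vertices earlier than $t$. We store the classes as the cycles of $\pi$, starting from an $N$-cycle. Four events change the marking:

(i) *Link.* A vertex joins $i$ and $j$ in different cycles. These cycles merge, $\pi\to\pi\circ(ij)$.

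(ii) *Entry.* A cut on an unmarked $j$ is followed by a marked segment. Then $j$ enters $X$ as a fixed point of $\pi$.

(iii) *Exit.* A cut on a marked $j$ is followed by an unmarked segment. Then $j$ is deleted from its cycle and from $X$.

(iv) *Restart.* A cut on a marked $j$ is followed by a marked segment. Then $j$ is deleted from its cycle and becomes a fixed point.

Cuts project on the symmetric band, and vertices flip two electrons that are both marked or both unmarked. The number of marked antisymmetric electrons therefore remains odd.

No class can lose its last member. A class not yet connected to $t=0$ must survive until it is connected. The class of $t=0$ could die only if it were the sole class, and its single electron would then be antisymmetric and annihilated by $p_j$. Thus (iii) and (iv) require $\pi(j)\ne j$, and $\pi$ is a single cycle at $t=\beta$.

Conversely, take any history that obeys these rules and ends in a single cycle. No class dies, so every marked segment is connected to $t=0$. No unmarked segment is, since vertices never join marked and unmarked segments. The histories thus count each diagram exactly once for each choice of the initial cycle.

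The events that leave the marking unchanged are vertices within a cycle, vertices between unmarked electrons, and cuts between unmarked segments. They resum to Eq. (10). Starting from $\Psi_\xi=\varphi/(N-1)!$ on the $N$-cycles, we recover $e^{-\beta H}\varphi$ as the sum of $\Psi_\xi(\beta)$ over the markings with a single cycle.

Choose

$$
w_\xi=M^{\#{\rm cycles}}\,L(\pi)^3/L_X,\qquad M\ge1 .
$$

A link has $q\le\rho_{ij}^6/M$, so that $|U_{ij}|\sqrt q\le As_{ij}v_{ij}/\sqrt M$. Its source is determined by its target and the pair $\{i,j\}$. By Eq. (14), all links together contribute at most $CM^{-1/2}\langle I\rangle$. We fix $M$ so that this is at most $\langle I\rangle/4$. This step is what allows an anisotropy of any strength.

For an exit or a restart, let $k=\pi^{-1}(j)$, $k'=\pi(j)$ and $\rho'=\min(\rho_{kj},\rho_{jk'})$. Deleting $j$ from its cycle multiplies $L(\pi)$ by at most $8/\rho'$. Together with Eq. (12), this gives

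$$
q_{\rm entry}\le\frac{8M}{\rho_j^X},\qquad q_{\rm exit}\le\frac{512}{\rho'},\qquad q_{\rm restart}\le\frac{512M}{\rho'} .
$$

A cut acts only on the pseudospin, so its contribution is at most

$$
\kappa\int\sqrt q\,\sqrt{w_\xi w_{\xi'}}\,|\Psi_\xi||\Psi_{\xi'}| .
$$

By the arithmetic–geometric mean inequality, we may charge $\kappa/16$ to one side and $4\kappa q$ to the other. For an entry we charge $4\kappa q$ to the source. For an exit or a restart we charge it to the target, noting that the target, $j$ and $k$ determine the source. The three kinds of cut then contribute at most

$$
\kappa\Big\langle\frac{3n}{16}+CM\,G\Big\rangle,\qquad G=\sum_{k\in X}\sum_{j\ne k}\rho_{kj}^{-1}.\tag{15}
$$

For any $r_1\ge1$ we have

$$
\langle G\rangle\le C(r_1)\langle I\rangle+C\langle n\rangle/r_1 .\tag{16}
$$

Pairs within distance $r_1$ are covered by the first term, since $v$ has a positive minimum on $[0,r_1]$. Distant unmarked electrons are covered by the second, through the Pauli bound.

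For distant marked pairs, take the Voronoi cells of a maximal set of points with mutual distances at least $1$. Let $n_b$ be the number of marked electrons in cell $b$. The inequality $2n_bn_{b'}\le n_b^2+n_{b'}^2$ bounds the sum over these pairs by $(C/r_1)\sum_bn_b^2$. The cells have diameter at most $2$, so $\sum_bn_b^2\le n+CI$. This proves Eq. (16).

We now fix $r_1$ large, and then $\kappa_0$ small, so that Eq. (15) is at most $\langle\kappa n/2+I/4\rangle$ whenever $\kappa\le\kappa_0$. At least one marked electron is antisymmetric, so for $\kappa\le\Delta$ the one-body sum in Eq. (13) is at least $\Delta+(n-1)\kappa$. The terms in $I$ cancel, leaving

$$
{\rm Re}\,(\Psi,\mathcal H\Psi)_w\ge\big\langle E_0+\Delta-\kappa+n(\kappa/2-\mu)\big\rangle .
$$

Choose $\nu_0$ such that $2\mu(\nu_0)\le\kappa_0$. For $\nu\le\nu_0$ and $\Delta\ge2\mu$, the choice $\kappa=2\mu$ yields

$$
\omega\ge\Delta-2\mu .\tag{17}
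$$

For $\Delta<2\mu$ this inequality is trivial.

The second expansion covers $\nu_0<\nu\le1/2$. Here $\mu$ is bounded away from zero, so it suffices to prove $\omega\ge\Delta-\mu-C$. Set $\kappa=0$, expand in the $U$ terms alone, and follow the band of each electron.

Draw the time intervals that the electrons spend in the antisymmetric band. At a vertex, each of the two electrons has one such interval beginning or ending, and we join these two ends. The intervals then form disjoint loops and open lines. Mark the lines that have an end at $t=0$. The number $n$ is odd at all times.

Now $\pi$ is an involution. It exchanges two marked electrons, called partners, if they are joined by an arc in the past. It fixes those joined in the past to $t=0$. It is the identity at $t=0$ and at $t=\beta$. There are three moves:

(i) *Hop.* A marked $i$ returns to the symmetric band, and an unmarked symmetric $j$ takes its place in $\pi$.

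(ii) *Creation.* Two unmarked symmetric electrons $i,j$ become marked partners.

(iii) *Annihilation.* Two marked electrons with $\pi(i)\ne j$ return to the symmetric band, and their arcs are joined. If both had partners, those become partners. If only one had a partner, it becomes a fixed point.

No move closes a loop. Conversely, therefore, every such history ending with $\pi={\rm id}$ produces exactly the lines attached to $t=0$. The unmarked vertices resum to Eq. (10) with $W=V$. Initially $\Psi_{(X,{\rm id})}$ is the component of $\varphi$ whose antisymmetric electrons are those in $X$. The final components with $\pi={\rm id}$ add up to $e^{-\beta H}\varphi$.

This time choose

$$
w_\xi=\eta^{-\#{\rm fixed\ points}}\,L(\pi)^3/L_X .
$$

Only the annihilation of two fixed points changes the prefactor, and it multiplies it by $\eta^2$. Taking $\eta$ small, depending on the system size, makes the total contribution of these annihilations at most $\langle1\rangle\le\langle n\rangle$. For the other moves, the triangle inequalities and Eq. (12) give

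$$
q_{\rm hop}\le\rho_{ij}^8,\qquad q_{\rm cr}\le\frac{64\,\rho_{ij}^6}{\rho_i^X},\qquad q_{\rm ann}\le\frac{C\rho_{ij}^8}{\rho_{ki}} .
$$

In the last bound, $i$ is whichever of the two electrons is closer to its own partner, and $k$ is that partner. A fixed point counts as having no partner. The bound follows because $L(\pi)$ is multiplied by at most $(8\rho_{ij}/\rho_{ki})^2$, while $L_X$ is divided by at most $\rho_{ki}^2\rho_{ij}^2$.

By Eq. (2), $|U_{ij}|\rho_{ij}^4\le As_{ij}v_{ij}$. Up to constants, we may therefore use Eq. (14) with

$$
(f,f')=(v_{ij},\,v_{ij}),\qquad \Big(\frac{v_{ij}}{\rho^X_i},\,v_{ij}\Big),\qquad\Big(\varepsilon v_{ij},\,\frac{v_{ij}}{\varepsilon\rho_{ki}}\Big)
$$

for hops, creations and annihilations, respectively.

The charges for hops involve one marked and one unmarked electron, and sum to at most $C\langle n\rangle$ by the Pauli bound. The target charges for creations involve at most $n/2$ pairs of partners, and also sum to at most $C\langle n\rangle$. The source charges for annihilations sum to at most $\langle I\rangle/2$ for a small fixed $\varepsilon$.

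For an annihilation, the target and $i,j,k$ determine the source. The two remaining kinds of charge are thus bounded by

$$
C\Big\langle\sum_{k\in X}\ \sum_{i\ne j,\ i,j\notin X}v_{ij}\,\rho_{ki}^{-1}\Big\rangle\le C\langle n\rangle ,
$$

where we used the Pauli bound on the two-particle density. All marked electrons are antisymmetric, so Eq. (13) gives

$$
{\rm Re}\,(\Psi,\mathcal H\Psi)_w\ge\langle E_0+n(\Delta-\mu-C)\rangle .
$$

Since $n\ge1$ and $\omega\ge0$, we obtain $\omega\ge\Delta-\mu-C$. This completes the proof of Eq. (5).

Let us turn to the phase diagram on the $\Delta_{\rm SAS}$–$d$ plane. At the Laughlin flux $2S=m(N-1)$, with $N\ge2$, we have $\nu\le2/(m+1)$. For the gated interaction (3), Eq. (5) then reads

$$
|\omega-\Delta_{\rm SAS}|\le Ce^{-c\sqrt m}\qquad(m=3,5,7,\ldots).\tag{18}
$$

For fixed $D$, the constants are uniform in $N$ and in $d$ over any range $d\le d_{\max}<2D$. The pseudospin wave is therefore gapped at every wavenumber for $\Delta_{\rm SAS}>Ce^{-c\sqrt m}$. This region widens with $m$ and eventually contains every point with nonzero tunneling.

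Equation (5) also gives a precise form to the picture of Ref. [6]. The coefficient of $\Delta_{\rm SAS}$ is exactly one. The correction is controlled by the interaction beyond a distance of order $\sqrt m$, which is the range described by pseudopotentials with relative angular momentum of order $m$ and higher.

The gap further excludes a pseudospin density wave. Let $O=\sum_j\sigma_j^z(PfP)_j$ for any real function with $|f|\le1$, and let $\psi$ be a ground state. For $\Delta\ge2C\mu$, with $C$ as in Eq. (5), the state $O\psi$ is odd and $\omega\ge\Delta/2$. Hence

$$
\omega\|O\psi\|^2\le\tfrac12\langle\psi|[O,[H,O]]|\psi\rangle\le C'(N\Delta+E_0).
$$

The last step applies Eq. (6) to each pair term of the double commutator. Since $E_0\le N\mu$, the structure factor $\|O\psi\|^2/N$ is bounded uniformly in $N$ and in the wavenumber.

Finally we comment on what has not been shown. The constants have not been evaluated, so for a fixed small $m$ we obtain a finite, size-independent threshold rather than a numerical phase boundary. They depend on the gate distance, and the strictly unscreened interaction of Ref. [6] is not covered. We have located the bottom of the pseudospin spectrum but not its dispersion, and we make no statement about the Goldstone mode at $\Delta_{\rm SAS}=0$.

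The even sector, which contains the magnetoroton, is left unconstrained. Equation (5) therefore does not by itself imply a quantized Hall plateau. It holds equally whether the electrons in the symmetric band form a Laughlin liquid, a compressible liquid or a crystal.

**References**

[1] S. Q. Murphy *et al.*, Phys. Rev. Lett. **72**, 728 (1994).

[2] Y. W. Suen *et al.*, Phys. Rev. Lett. **72**, 3405 (1994).

[3] K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).

[4] H. A. Fertig, Phys. Rev. B **40**, 1087 (1989).

[5] A. H. MacDonald, P. M. Platzman, and G. S. Boebinger, Phys. Rev. Lett. **65**, 775 (1990).

[6] T. Nakajima and H. Aoki, cond-mat/9506124.

[7] S. Narasimhan and T.-L. Ho, cond-mat/9503007.

[8] V. W. Scarola and J. K. Jain, cond-mat/0011511.

[9] W. N. Faugno *et al.*, arXiv:1803.08965.

[10] OpenAI, *A Fock-space inequality and the Laughlin spectral gap* and *Uniform Stability of the Spherical Laughlin Gap*, preprints, github.com/openai/math (2026).

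[11] M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[12] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[13] B. Nachtergaele, R. Sims, and A. Young, arXiv:2102.07209.

[14] M. Campanino, A. Klein, and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991).

[15] J. E. Björnberg and G. R. Grimmett, J. Stat. Phys. **136**, 231 (2009); N. Crawford and D. Ioffe, Commun. Math. Phys. **296**, 447 (2010).

[16] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[19] J. D. Jackson, *Classical Electrodynamics*, 3rd ed. (Wiley, New York, 1999), Chap. 3.
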